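\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\bp{{\mathbf p}}
\newcommand\br{{\mathbf r}}
\newcommand\pd{\partial}
\newcommand\es{\varnothing}
\newcommand\sd{\bigtriangleup}

\title{Even subgraphs and fair coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grimmett and Janson showed how to extract a random even subgraph of a
finite graph, with arbitrary edge-weights, from a $q=2$ random-cluster
model. We prove their theorem and its converse by conditioning a family
of independent coin tosses. The one combinatorial step is to turn over
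the coins along a path. The proof needs neither the dimension of the
cycle space nor any summation of weights, and it treats edge-weights
above and below $\frac12$ together.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives a short proof of the main theorem of Grimmett and Janson
\cite{GJ}, which couples the random even subgraph of a finite graph
$G=(V,E)$ to a random-cluster model on $G$. For $F\subseteq E$, let
$\pd F$ be the set of vertices of odd degree in $(V,F)$, and call $F$
\emph{even} when $\pd F=\es$. Multiple edges are allowed, and so are
loops, each of which adds $2$ to a degree. With $\sd$ denoting symmetric
difference, we have
\begin{equation}\label{eq:linear}
\pd(F_1\sd F_2)=\pd F_1\sd\pd F_2 .
\end{equation}

Given $\bp=(p_e:e\in E)$, write $\phi_\bp$ for the law of the random set
$F$ that contains each edge $e$ with probability $p_e$, independently of
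the others. For $\bp\in[0,1)^E$, the \emph{random even subgraph} with
parameters $\bp$ is the spanning subgraph whose edge-set has law
\begin{equation}\label{eq:rho}
\rho_\bp=\phi_\bp(\,\cdot\mid F\text{ is even}).
\end{equation}
The condition has positive probability, since the empty set is even. The
measure $\rho_\bp$ is also known as the loop $O(1)$ model, and it arises
in the high-temperature expansion of the Ising model.

Let $k(h)$ be the number of components of $(V,h)$, isolated vertices
included. The $q=2$ \emph{random-cluster measure} with parameters
$\br\in[0,1]^E$ is given by
\begin{equation}\label{eq:rc}
\phi_{\br,2}(h)\propto\phi_\br(h)\,2^{k(h)},\qquad h\subseteq E.
\end{equation}
Following \cite{GJ}, we call $h$ \emph{$W$-even}, where $W\subseteq V$,
if $|W\cap C|$ is even for every component $C$ of $(V,h)$. Conditioning
$\phi_{\br,2}$ on this property gives a measure $\phi^W_{\br,2}$. When
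the parameters are constant, we write $p$, $r$ for $\bp$, $\br$.

In its basic form, the theorem says that a uniform even subgraph of a
sample from $\phi_{2p,2}$ has law $\rho_p$ when $p\le\frac12$; see also
Evertz, Erkinger and von der Linden \cite{EEL}. The full theorem of
\cite{GJ} allows general $\bp$, and uses $\phi^W_{\br,2}$. The coupling
has been derived again by Huber \cite{Hub}, formulated for subgraphs with
prescribed odd vertices in \cite[Thm 3.2]{ADTW}, and extended to flows
modulo $q$ by Zhang, Michel, El\c{c}i and Deng \cite{ZMED}. The shortest
treatment known to us is that of Hansen, Jiang and Klausen \cite{HJK},
who write down a joint weight and compute its two marginals; see also
\cite[Sect.\ 2]{HK}.

The proofs in \cite{GJ,HJK,Hub,ZMED} have a common plan. One starts from
the formula
\begin{equation}\label{eq:count}
\bigl|\{F\subseteq h:\pd F=\es\}\bigr|=2^{|h|-|V|+k(h)},
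\end{equation}
which is quoted, or obtained from a spanning forest or a basis of cycles.
One then sums weights, and absorbs the factor $2^{|h|}$ into the
edge-parameters. In \cite{GJ}, separate calculations deal with weights
exceeding $\frac12$ and with the converse.

These proofs are not long, but both the cycles and the calculations can
be dispensed with. Suppose that $p\le\frac12$. To keep an edge with
probability $p$, give it a fair coin with probability $2p$, and keep it
if the coin shows heads. In each cluster of edges with coins, the
parities of the vertices are independent and fair, except that the last
is determined by the others. Thus each vertex halves the chance of an
even outcome, with one exemption per cluster. Conditioning on an even
outcome therefore produces the factor $2^k$ in \eqref{eq:rc}.

What we offer is this argument; the joint law behind it is known. For
$p\le\frac12$ it is the case $q=2$ of \cite[eq.\ (8)]{ZMED}, and it
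corresponds to Huber's decomposition \cite{Hub} of $\rho_p$ as a mixture
of models with extreme parameters. Conditioning a product measure is a
familiar way of presenting the Edwards--Sokal coupling, see \cite{ES} and
\cite[Sect.\ 6.1]{GHM}. Moving odd vertices by a symmetric difference is
the switching device of Griffiths, Hurst and Sherman \cite{GHS}.

The claim about parities is proved in Section \ref{sec:uniform}. The full
theorem and its converse are stated and proved in Section
\ref{sec:coupling}. Neither section relies on any cited result. We do not
revisit the parts of \cite{GJ} on infinite graphs, coupling from the
past, or planar lattices.

\section{Uniform random subgraphs}\label{sec:uniform}

Fix $h\subseteq E$. Toss a fair coin for each edge of $h$, and let $Y$ be
the set of edges showing heads.

\begin{prop}\label{prop:parity}
For $W\subseteq V$,
\[
\PP(\pd Y=W)=
\begin{cases}
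2^{k(h)-|V|}&\text{if $h$ is $W$-even},\\
0&\text{otherwise}.
\end{cases}
\]
\end{prop}

\begin{proof}
Choose a root in each component of $(V,h)$. Turning over the coins along
a fixed path of $h$ from a non-root $v$ to its root preserves the law of
$Y$, and changes the parity of the degree at $v$ and at no other
non-root. Hence the $2^{|V|-k(h)}$ patterns of parities at the non-roots
are equally likely.

The $Y$-degrees in each component of $(V,h)$ have an even sum. So
$\pd Y=W$ is impossible unless $h$ is $W$-even, and in that case $\pd Y$
and $W$ agree at the roots whenever they agree at the non-roots.
\end{proof}

\begin{remark}
This is a probabilistic form of the classical fact that the incidence
matrix of $(V,h)$ has rank $|V|-k(h)$ modulo $2$. On taking $W=\es$ and
multiplying by $2^{|h|}$, one recovers \eqref{eq:count}. The advantage of
working at the vertices is that any paths to the roots will do, so there
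is no basis to construct and verify. Moreover, the factor $2^{|h|}$ never
appears, and so does not have to be removed.
\end{remark}

\section{Random even subgraphs via conditioning}\label{sec:coupling}

We state the basic case first. Let $p\in[0,\frac12]$, draw $H$ from
$\phi_{2p,2}$, and then draw $\gamma$ uniformly from the even subsets of
$H$.

\begin{thm}[{\cite[Thm 3.1]{GJ}}]\label{thm:basic}
The set $\gamma$ has law $\rho_p$.
\end{thm}

For general $\bp\in[0,1)^E$, put
\begin{equation}\label{eq:param}
A=\{e\in E:p_e>\tfrac12\},\qquad W=\pd A,\qquad r_e=2\min\{p_e,1-p_e\}.
\end{equation}
For each $W$-even $h$, fix any $P_h\subseteq h$ with $\pd P_h=W$. Such a
set exists by Proposition \ref{prop:parity}. [The choice made in
\cite{GJ}, a union of edge-disjoint paths pairing the vertices of $W$, is
one example.] Draw $H$ from $\phi^W_{\br,2}$, and then draw $\gamma$
uniformly from the even subsets of $H$.

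\begin{thm}[{\cite[Thm 3.3]{GJ}}]\label{thm:main}
The set $\gamma\sd P_H\sd A$ has law $\rho_\bp$.
\end{thm}

For constant $p\le\frac12$, we have $A=W=\es$, and the choice $P_h=\es$
gives Theorem \ref{thm:basic}. For constant $p>\frac12$, we have $A=E$
and $r=2(1-p)$, and $W$ is the set of odd vertices of $G$. The conclusion
is then that $E\setminus(\gamma\sd P_H)$ has law $\rho_p$, which is
\cite[Thm 3.2]{GJ}.

\begin{proof}[Proof of Theorems \ref{thm:basic} and \ref{thm:main}]
Let $H$ have the \emph{product} law $\phi_\br$. Toss a fair coin for each
edge of $H$, let $Y$ be the set of edges showing heads, and put
$F=Y\sd A$. Independently of the other edges, $e$ lies in $Y$ with
probability $\min\{p_e,1-p_e\}$, and hence in $F$ with probability $p_e$.
Now condition on the event
\[
D=\{F\text{ is even}\}=\{\pd Y=W\},
\]
which has positive probability. The following hold under
$\PP(\,\cdot\mid D)$.
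\begin{itemize}
\item[(a)] $F$ has law $\rho_\bp$, by the definition \eqref{eq:rho}.
\item[(b)] $H$ has law $\phi^W_{\br,2}$ (which is, in particular, well
defined), since Bayes' rule and Proposition \ref{prop:parity} give
\[
\PP(H=h\mid D)\propto
\phi_\br(h)\,2^{k(h)}\,1_{\{h\text{ is $W$-even}\}}.
\]
\item[(c)] Given $H$, the set $Y$ is uniform among the subsets of $H$
with $\pd Y=W$. By \eqref{eq:linear}, $\gamma=Y\sd P_H$ is then uniform
among the even subsets of $H$.
\end{itemize}
By (b) and (c), the pair $(H,\gamma)$ is distributed as in the theorem.
Since $\gamma\sd P_H\sd A=F$, the result is (a).
\end{proof}

The same construction may be read in the other direction. With the
notation of \eqref{eq:param}, draw $F$ from $\rho_\bp$. Form $H$ from
$F\sd A$ by adding each missing edge $e$, independently, with probability
$r_e/(2-r_e)$.

\begin{thm}\label{thm:converse}
The set $H$ has law $\phi^W_{\br,2}$.
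\end{thm}

For constant $p\le\frac12$, one adds edges to $F$ with probability
$p/(1-p)$ and obtains $\phi_{2p,2}$. This is \cite[Thm 3.5]{GJ}; for
$W\ne\es$, compare \cite[Thm 3.2]{ADTW}.

\begin{proof}
Consider the previous construction before the conditioning. Given $F$,
the set $H$ contains $Y=F\sd A$, and contains each other edge $e$
independently with probability
\[
\PP(e\in H\mid e\notin Y)=\frac{r_e/2}{1-r_e/2}=\frac{r_e}{2-r_e}.
\]
This remains true after conditioning on $D$, because $D$ is determined by
$F$. Now apply (a) and (b).
\end{proof}

\begin{remark}
Replacing coins by $q$-sided dice gives the coupling of \cite{ZMED}.
Orient the edges, and let $H$ have law $\phi_\br$. Let the values $Y(e)$
be independent and uniform in $\ZZ_q$ for $e\in H$, and zero for
$e\notin H$. Sending one unit along a path of $H$ to a root shows that,
given $H$, the net outflows at the non-roots are independent and uniform.
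The outflows sum to zero on each component, so $Y$ is a flow modulo $q$
with conditional probability $q^{k(H)-|V|}$. Given that $Y$ is a flow,
$H$ therefore has the random-cluster law proportional to
$\phi_\br(h)q^{k(h)}$, and $Y$ is a uniform flow on $H$.
\end{remark}

\end{document}
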